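\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}
\setlist[enumerate,2]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exam}[thm]{Example}

\newcommand{\DEF}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ci}{\mathcal C^{\mathrm i\mathcal S}}
\newcommand{\Db}{\overline D}
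\newcommand{\dF}{\delta^{\mathcal F}}
\newcommand{\dH}{\delta^{H}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Fourier decay in several variables]{Fourier decay and holomorphic extension of power-constructible functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comte, Miller, and Servi proved that the Fourier transform of an integrable power-constructible function $f$ on $\RR$ decays exponentially as soon as it decays rapidly, at a rate given by the widest strip to which $f$ extends holomorphically. We prove this on $\RR^n$ for every $n$. Rapid decay implies exponential decay on every subanalytic cone, and holomorphic extension to a convex tube, with no growth condition, is equivalent to the corresponding exponential bounds. In a family, the optimal rate need not be a subanalytic function of the parameter. We show that it is always comparable to one of finitely many subanalytic functions, and that near almost every parameter all smaller rates hold uniformly. If subanalytic oscillating factors are allowed, rapid decay on $\RR^n$ still implies exponential decay, but the formula for the rate then survives only for $n=1$.
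\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines when, and how fast, the Fourier transform
\[
\widehat f(\xi)=\int_{\RR^n}f(y)\ee^{-2\pi\ii y\cdot\xi}\dd y
\]
of an integrable power-constructible function decays exponentially. The power-constructible functions form the algebras $\cC$ generated by the logarithms and complex powers of positive globally subanalytic functions. Adjoining $\ee^{\ii\phi}$ for all real globally subanalytic $\phi$ gives larger algebras $\Ci$.

We say that $\widehat f$ \DEF{decays rapidly} on $\Sigma\subseteq\RR^n$ if $|\xi|^N\widehat f(\xi)$ is bounded on $\Sigma$ for every $N\in\NN$. It \DEF{decays exponentially} on $\Sigma$ if $\ee^{c|\xi|}\widehat f(\xi)$ is bounded on $\Sigma$ for some $c>0$. The \DEF{tube} over $\Omega\subseteq\RR^n$ is $T_\Omega=\RR^n+\ii\Omega$. With the convention $\sup\emptyset=0$, put
\begin{align*}
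\dF(f)&=\sup\{a>0:\widehat f(\xi)=O(\ee^{-2\pi a|\xi|})\},\\
\dH(f)&=\sup\{a>0:\text{$f$ agrees a.e.\ with a function holomorphic on $|\IM z|<a$}\}.
\end{align*}

\medskip\noindent\textbf{Discussion.}
The case $n=1$ is the main theorem of Comte, Miller, and Servi \cite[Theorem 4.4]{CMS}. For $f\in\cC(\RR)\cap L^1(\RR)$ they show that rapid decay of $\widehat f$, exponential decay of $\widehat f$, smoothness of $f$, and analyticity of $f$ are equivalent, and that $\dF(f)=\dH(f)$. For a family $(f_x)$ of smooth functions they obtain some positive subanalytic rate, with constants that depend on $x$ \cite[Corollary 4.5]{CMS}. They leave open the problem of optimal parametric bounds, and in particular whether the optimal rate is subanalytic in $x$. Uniform bounds of polynomial type had been found earlier by Cluckers and Miller \cite{CM16}.

The inequality $\dF\le\dH$ holds for every integrable function. The classical converse requires bounds on the holomorphic extension \cite[Chapter III]{SW}. In one variable such bounds come from the convergent expansions of $f$ at $\pm\infty$, which describe the extension outside a compact set. For $n\ge2$ there is no such description. Complex singularities can approach $\RR^n$ at infinity, so that even a rational function without real poles may have a transform that does not decay rapidly (Example \ref{ex:parabola}). And when $f$ does extend to a tube, the extension is not known in advance to be tame there.

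We prove that it is tame: analytic continuation of a power-constructible family to a fixed domain is again power-constructible on compact discs, and it satisfies a uniform Bernstein inequality. For algebraic functions, inequalities of this kind on the maximal disc of regularity are due to Roytwarf and Yomdin \cite{RY}. For families already known to be holomorphic in the parameters, or definable in the complex domain, see Fran\c coise and Yomdin \cite{FY} and Cluckers, Pila, and Wilkie \cite{CPW}. Bierstone \cite{Bie} and Kaiser \cite{Kai} construct subanalytic extensions of subanalytic analytic functions to suitable neighborhoods. In our problem the domain is prescribed. To reach all of it we use the method of Hartogs, in the form with real parameters familiar from the theory of separately analytic functions \cite{Sic}, and we apply it on the Riemann surface of the logarithm.

\medskip\noindent\textbf{Outline.}
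Section \ref{s:background} lists the results that we quote, and Section \ref{s:regular} derives from them a class of well-behaved holomorphic families. Section \ref{s:ext} proves two continuation theorems, of which the first reads as follows.
\begin{enumerate}
\item\label{i:cont} {\scshape (Continuation of Families).} Let $f\in\cC(X\times J)$, where $J$ is an open interval, and suppose that every $f_x$ extends holomorphically to a fixed domain $V\supseteq J$. For each compact $K\subseteq V$ there is a $C$ such that $\max_K|f_x|\le C\int_J|f_x|$ for all $x$. (See Theorem \ref{thm:cont}.)
\end{enumerate}
Section \ref{s:decay} contains the main results. Let $n\ge1$ be arbitrary.
\begin{enumerate}[resume]
\item\label{i:main} {\scshape (Decay of the Fourier Transform).} Let $f\in\cC(\RR^n)\cap L^1(\RR^n)$. If $\widehat f$ decays rapidly on a subanalytic cone, then it decays exponentially on that cone. If $\Omega$ is open and convex with $0\in\overline\Omega$, then $f$ extends holomorphically to $T_\Omega$ if and only if $\ee^{-2\pi\eta\cdot\xi}\widehat f(\xi)$ is bounded for each $\eta\in\Omega$. In particular $\dF(f)=\dH(f)$. (See Theorem \ref{thm:main}.)

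\item\label{i:param} {\scshape (Dependence on Parameters).} Let $f\in\cC(X\times\RR^n)$ with every $f_x$ integrable, and put $\delta(x)=\dH(f_x)$. There are constants $C,\kappa>0$ such that
\[
|\widehat{f_x}(\xi)|\le C\|f_x\|_1\,\ee^{-2\pi\kappa\delta(x)|\xi|}\quad\text{for all $x\in X$ and $\xi\neq0$.}
\]
Up to the factor $\kappa$, the number $\delta(x)$ is $0$, $+\infty$, or the value at $x$ of one of finitely many subanalytic functions. The rate $\kappa\delta(x)$ may be replaced by $\theta a(x)$, for any $\theta\in(0,1)$ and any subanalytic $a$ with $0\le a\le\delta$. Near almost every $x_0$ it may be replaced by any constant smaller than $\delta(x_0)$. (See Theorem \ref{thm:param}.)

\item\label{i:osc} {\scshape (Oscillating Factors).} Let $f\in\Ci(\RR^n)\cap L^1(\RR^n)$. Then $\widehat f$ decays exponentially if and only if it decays rapidly, and if and only if $f$ agrees a.e.\ with a smooth function whose derivatives are all bounded. If this is so and $n=1$, then $\dF(f)=\dH(f)$. (See Theorem \ref{thm:osc}.)
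\end{enumerate}
When $0\notin\Omega$, extension in \ref{i:main} is understood in the sense of boundary values, so $f$ need not be smooth. The method also shows that the smooth and analytic wave front sets of a locally integrable power-constructible function coincide (Corollary \ref{cor:WF}).

Two counterexamples show that the restrictions in \ref{i:param} and \ref{i:osc} are necessary. For each $\epsilon\in(0,1)$, Example \ref{ex:Dirichlet} gives a subanalytic family on $[0,1]\times\RR$ with $\delta(x)=1$ for rational $x$ and $\delta(x)=\epsilon$ for irrational $x$. This answers the question from \cite{CMS} negatively, and it shows that neither the factor $\kappa$ nor the words ``almost every'' can be removed. Example \ref{ex:Legendre} gives an $f\in\Ci(\RR^2)\cap L^1(\RR^2)$ with $0<\dF(f)<\dH(f)$.

\section{Background}\label{s:background}

We write $\NN=\{0,1,\dots\}$ and $\RR_+=(0,+\infty)$. The open disc of radius $r$ about $0$ in $\CC$ is $D_r$, and its closure is $\Db_r$. For a function $f$ on a product, $f_x=f(x,\cdot)$. We use multi-index notation, such as $u^\gamma(\log u)^\ell=\prod_ju_j^{\gamma_j}(\log u_j)^{\ell_j}$, and inequalities between vectors are meant componentwise.

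\subsection{The Categories of Functions}

Throughout, \DEF{subanalytic} means definable in $\RR_{\mathrm{an}}$, with $\CC$ identified with $\RR^2$. The letters $X$, $Y$, and $W$ denote subanalytic sets.

\begin{defn}
Let $\cS(X)$ be the ring of real subanalytic functions on $X$. Let $\cC(X)$ be the $\CC$-algebra generated by $g^\gamma$ and $\log g$, for positive $g\in\cS(X)$ and $\gamma\in\CC$. Let $\Ci(X)$ be the algebra generated by $\cC(X)$ and the functions $\ee^{\ii\phi}$ with $\phi\in\cS(X)$. A \DEF{zero set} in $X$ is a set $h^{-1}(0)$ with $h\in\cC(X)$.
\end{defn}

These are the categories $\cC^{\KK}$ and $\cC^{\KK,\ii\cS}$ of \cite{CMS} for $\KK=\CC$. They contain the corresponding categories for every other subfield $\KK$.

\begin{rems}\label{rem:basic}\hfill
\begin{enumerate}
\item Both categories contain the complex-valued subanalytic functions. They are stable under conjugation, subanalytic substitution, and piecewise definition. If $F$ is holomorphic near a compact set $K$ and $\psi$ is subanalytic with values in $K$, then $F\circ\psi$ is subanalytic.
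\item Every $\cC$-function is bounded in modulus by a subanalytic function, because $|g^\gamma|$ and $|\log g|$ are bounded by integer powers of $g+1/g$.
\item By analytic cell decomposition, finitely many functions in $\cC(\RR^n)$ are all analytic on some dense open subanalytic set, whose complement is null. Likewise, for $f\in\cC(X\times\RR)$ there are $a_1<\dots<a_k$ in $\cS(X)$ such that each $f_x$ is analytic away from the points $a_j(x)$.
\end{enumerate}
\end{rems}

\begin{thm}[{Cluckers, Comte, Rolin, and Servi \cite[Theorem 2.4]{CCRS}}]\label{thm:int}
If $f\in\cC(X\times\RR^n)$ and every $f_x$ is integrable, then $x\mapsto\int f(x,y)\dd y$ belongs to $\cC(X)$.
\end{thm}

\subsection{Preparation}

We need just one cell from the preparation theorem of Lion and Rolin \cite{LR}, in its version for $\cC$.

\begin{prop}\label{prop:prep}
Let $f\in\cC(X\times(0,1))$. There are $\kappa\in(0,1)$ and a finite partition of $X$ into subanalytic sets $B$, each carrying functions $a,b\in\cS(B)$ with $0\le3a\le b$ and $\kappa\le b\le1$, such that for $x\in B$ and $a(x)<t<b(x)$,
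\begin{equation}\label{eq:prep}
f(x,t)=\sum_{j}c_j(x)\,t^{r_j}(\log t)^{s_j}F_j\Bigl(\psi(x),\bigl(\tfrac{a(x)}t\bigr)^{1/d},\bigl(\tfrac t{b(x)}\bigr)^{1/d}\Bigr).
\end{equation}
Here the sum is finite, $c_j\in\cC(B)$, $r_j\in\CC$, $s_j\in\NN$, $d$ is a positive integer, $\psi:B\to[0,1]^N$ is subanalytic, and $F_j$ is holomorphic near $[0,1]^N\times\Db_1^2$.
\end{prop}

\begin{proof}
By \cite[Proposition 1.14 and Definitions 1.8--1.9]{CMS}, there are $k$ and $\Lambda\ge3$ with the following property. Over each member of a finite subanalytic partition of $X$, subanalytic functions cut $(0,1)$ into at most $k$ intervals $(a,b)$. Each interval either has center $0$, and then \eqref{eq:prep} holds on it, or has a center comparable to $t$, and then $b\le\Lambda a$. Choose the rightmost interval with $b>\Lambda a$. It exists because the leftmost interval has $a=0$, and it satisfies $b\ge\Lambda^{-k}$. Refine the partition so that the same interval is chosen throughout each piece.
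\end{proof}

A \DEF{chart} of $X$ is a subanalytic injection $\varphi:(0,1)^q\to X$ with $q\in\NN$. A \DEF{unit} is a real analytic function without zeros on a neighborhood of $[0,1]^q$.

\begin{prop}[{Rectilinearization; \cite{Par}, \cite[Proposition 1.13]{CMS}}]\label{prop:rect}
Given finitely many functions in $\cS(X)$, one can partition $X$ into the ranges of finitely many charts, in each of which every given function is either $0$ or of the form $u^\alpha U(u)$ with $\alpha\in\ZZ^q$ and $U$ a unit.
\end{prop}

If $u^\alpha U(u)$ is bounded, then $\alpha\in\NN^q$, so the function is analytic near $[0,1]^q$.

\subsection{Noncompensation and Division}

\begin{lem}[{\cite[Proposition 3.4]{CCRS}, \cite[Lemma 1.18]{CMS}}]\label{lem:noncomp1}
Let $E(t)=\sum_jc_jt^{\ii\sigma_j}\ee^{\ii Q_j(1/t)}$ be a finite sum, where $\sigma_j\in\RR$, the $Q_j$ are real polynomials without constant term, the pairs $(\sigma_j,Q_j)$ are distinct, and the $c_j\in\CC$ are not all zero. Then $\limsup_{t\to0^+}|E(t)|>0$.
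\end{lem}

\begin{lem}\label{lem:Cartan}
Let $O$ be an open neighborhood of a compact set $K\subseteq\CC^N$, and let $\mathcal A$ be a nonempty set of bounded holomorphic maps $O\to\CC^p$. There are $A_1,\dots,A_\nu\in\mathcal A$ and $C>0$ such that
\[
|c\cdot A(v)|\le C\,\sup_O|A|\,\max_{l\le\nu}|c\cdot A_l(v)|\quad\text{for all $A\in\mathcal A$, $v\in K$, and $c\in\CC^p$.}
\]
\end{lem}

\begin{proof}
At a point $v_0\in K$, the module of germs generated by $\mathcal A$ is generated by finitely many members $A_l$. Cartan's division theorem with bounds \cite[Chapter II, Section D]{GR} gives a neighborhood of $v_0$ and a constant $C$, both independent of $A$, such that $A=\sum_lh_lA_l$ on that neighborhood with $|h_l|\le C\sup_O|A|$. Cover $K$ by finitely many such neighborhoods.
\end{proof}

\section{Consequences of Preparation}\label{s:regular}

This section introduces the families for which uniform estimates are easy. It then shows that a holomorphic power-constructible family is of this kind on some disc of fixed radius.

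\begin{defn}
Let $\cD\in\{\cC,\Ci\}$, and let $\Delta\subseteq\CC$ be a closed disc. A function $g$ on $X\times\Delta$ is a \DEF{$\cD$-regular family} if $X$ has a finite partition into subanalytic sets $B$ over each of which
\begin{equation}\label{eq:regular}
g(x,z)=\sum_{j=1}^pc_j(x)F_j(\psi(x),z),
\end{equation}
where $c_j\in\cD(B)$, the map $\psi$ is subanalytic with values in a compact set $K\subseteq\RR^N$, and $F_j$ is holomorphic near $K\times\Delta$.
\end{defn}

A $\cD$-regular family is a $\cD$-function. The next lemma is proved by the Bautin ideal argument of \cite{FY}.

\begin{lem}\label{lem:Bernstein}
Let $g$ be a $\cD$-regular family on $X\times\Delta$, and let $J\subseteq\Delta$ be a segment of positive length. There is a $C$ such that $\max_\Delta|g_x|\le C\int_J|g_x|$ for all $x\in X$.
\end{lem}

\begin{proof}
We may assume that $\Delta=\Db_r$ and that \eqref{eq:regular} holds on all of $X$. Expand $(F_j)_j=\sum_lA_l(v)z^l$. For some $R>r$ we have $|A_l|=O(R^{-l})$ uniformly near $K$. The Taylor coefficients of $g_x$ are $g_l(x)=c(x)\cdot A_l(\psi(x))$. So Lemma \ref{lem:Cartan} gives $\nu$ and $C$ such that
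\[
|g_l(x)|\le CR^{-l}M(x)\ \text{ for all $l$},\qquad\text{where }M(x)=\max_{l\le\nu}|g_l(x)|.
\]
If $M(x)=0$, then $g_x=0$. The remaining functions $g_x/M(x)$ form a locally bounded family on $D_R$, and $0$ is not a limit of this family. By Montel's theorem, the integrals of their moduli over $J$ are bounded away from $0$.
\end{proof}

We call a finite set $\Gamma\subseteq\CC^q$ \DEF{reduced} if its elements are distinct modulo $\ZZ^q$. We call real functions $\phi_k(u)$ \DEF{separated} if, for $k\ne k'$, the difference $\phi_k-\phi_{k'}$ is a unit times $u^{-\alpha}$ for some $\alpha\in\NN^q\setminus\{0\}$.

\begin{lem}\label{lem:normal}
Let $g$ be a $\Ci$-regular family on $X\times\Delta$. The charts in Proposition \ref{prop:rect} may be chosen so that, in addition, $g$ is given in each of them by a finite sum
\begin{equation}\label{eq:normal}
g(\varphi(u),z)=\sum_{k,\gamma,\ell}\ee^{\ii\phi_k(u)}u^\gamma(\log u)^\ell F_{k,\gamma,\ell}(u,z).
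\end{equation}
Here the $\phi_k$ are subanalytic and separated, $\gamma$ runs over a reduced set, $\ell\in\NN^q$, and $F_{k,\gamma,\ell}$ is holomorphic near $[0,1]^q\times\Delta$. If $g$ is $\cC$-regular, the only phase is $0$.
\end{lem}

\begin{proof}
Partition $X$ so that each difference of two phases occurring in the $c_j$ has modulus everywhere at most $1$ or everywhere greater than $1$. Rectilinearize these differences, the components of $\psi$, and the functions whose powers and logarithms occur in the $c_j$, together with the given functions. Then $\psi$, the bounded differences, and the powers and logarithms of positive units are analytic near $[0,1]^q$. They can therefore be absorbed into the holomorphic factors, and this leaves separated phases. Finally, replace the exponents in each class modulo $\ZZ^q$ by a single one, from which they all differ by elements of $\NN^q$.
\end{proof}

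The terms of such a sum can be told apart by monodromy, in the classical way.

\begin{lem}\label{lem:monodromy}
Let $\Gamma\subseteq\CC^q$ be reduced and $L\subseteq\NN^q$ be finite. There is a finite set $\mathcal N\subseteq\ZZ^q$ such that, for every $s\in\CC^q$, the linear map
\[
(A_{\gamma,\ell})_{\Gamma\times L}\longmapsto\Bigl(\sum_{\gamma,\ell}A_{\gamma,\ell}\,\ee^{\gamma\cdot(s+2\pi\ii\nu)}(s+2\pi\ii\nu)^\ell\Bigr)_{\nu\in\mathcal N}
\]
is injective.
\end{lem}

\begin{proof}
Enlarge $L$ to a box $\{0,\dots,\ell_0\}^q$. The functions $\nu\mapsto\ee^{2\pi\ii\gamma\cdot\nu}\nu^\ell$ are products of distinct characters of $\ZZ^q$ with monomials. Hence they are linearly independent on $\ZZ^q$, and so on some finite subset $\mathcal N$. For each $s$, the functions of $\nu$ in the statement form another basis of their span.
\end{proof}

For constructible functions, the following fact is due to Cluckers and Miller \cite{CM12}.

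\begin{lem}\label{lem:zero}
If $h\in\cC(X\times Y)$, then $\{x\in X:h_x\equiv0\}$ is a zero set.
\end{lem}

\begin{proof}
Extending $h$ by zero and using induction on the number of variables, we reduce to $Y=\RR$. By Remarks \ref{rem:basic}, there is a subanalytic $M\ge|h|$, and $h_x$ is analytic away from finitely many subanalytic points $a_j(x)$. The function
\[
x\longmapsto\int_\RR\frac{|h(x,t)|^2\dd t}{(1+M(x,t)^2)(1+t^2)}+\sum_j|h(x,a_j(x))|^2
\]
lies in $\cC(X)$ by Theorem \ref{thm:int}, and it has the required zeros.
\end{proof}

\begin{prop}\label{prop:plus}
Let $f\in\cC(X\times(0,1))$ with every $f_x$ analytic. There are $\kappa\in(0,1)$, a function $h\in\cC(X)$, and a $\cC$-regular family $f^+$ on $X\times\Db_\kappa$ such that the following hold for every $x\in X$.
\begin{enumerate}
\item If $f_x$ extends holomorphically to $D_1$, then $h(x)=0$.
\item If $h(x)=0$, then $f_x=f^+_x$ on $(0,\kappa)$.
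\end{enumerate}
\end{prop}

\begin{proof}
Work over one set $B$ from Proposition \ref{prop:prep}. Put $\psi_0=(a/b)^{1/d}$ and $\Psi=(\psi,\psi_0)$. After substituting $t=b(x)\tau$ and renaming the data, \eqref{eq:prep} reads
\[
f(x,b(x)\tau)=\sum_jc_j(x)\tau^{r_j}(\log\tau)^{s_j}F_j\bigl(\psi(x),\psi_0(x)\tau^{-1/d},\tau^{1/d}\bigr).
\]
Let $F_{j,p,p'}(v)$ be the Taylor coefficients of $F_j$ in its last two variables. For some $R>1$ they are $O(R^{-p-p'})$, uniformly on a complex neighborhood $O$ of $[0,1]^N$. Therefore the functions
\[
A_{j,l}(v,v_0)=\sum_{p'-p=l}F_{j,p,p'}(v)v_0^{\,p},\qquad l\in\ZZ,
\]
are holomorphic and bounded on $O\times D_R$, and they are $O(R^{-l})$ there as $l\to+\infty$. Let $L_{r,s}$ be the vector whose $j$th entry is $A_{j,l}$ if $(r,s)=(r_j+l/d,s_j)$, and is $0$ if there is no such $l$. Then
\begin{equation}\label{eq:Laurent}
f(x,b(x)\tau)=\sum_{r,s}c(x)\cdot L_{r,s}(\Psi(x))\,\tau^r(\log\tau)^s
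\end{equation}
for $a(x)/b(x)<\tau<1$. The series converges locally uniformly and absolutely on the universal cover of the annulus $a(x)/b(x)<|\tau|<1$.

Call $(r,s)$ singular if it is not in $\NN\times\{0\}$. By Lemma \ref{lem:Cartan}, there are finitely many singular pairs such that, wherever their coefficients in \eqref{eq:Laurent} vanish, the coefficients of all singular pairs vanish. Let $h$ be the sum of the squared moduli of these finitely many coefficients, and set
\[
f^+(x,z)=\sum_{r\in\NN}c(x)\cdot L_{r,0}(\Psi(x))\,(z/b(x))^r.
\]
The series $\sum_{r\in\NN}L_{r,0}\tau^r$ is holomorphic near $[0,1]^{N+1}\times\Db_1$, and $1\le1/b\le1/\kappa$. Appending $1/b$ to $\Psi$ shows that $f^+$ is $\cC$-regular on $B\times\Db_\kappa$.

If $h(x)=0$, then $f_x=f_x^+$ on $(a(x),b(x))$, and hence on $(0,b(x))$ by analyticity. This proves (2). Now suppose that $f_x$ extends to $D_1$. Grouping the exponents modulo $\ZZ$ turns the right side of \eqref{eq:Laurent} into a finite sum $\sum\tau^\gamma(\log\tau)^sH_{\gamma,s}(\tau)$. Here $\gamma$ runs over a reduced set containing $0$, and the $H_{\gamma,s}$ are Laurent series on the annulus. The identity persists on the universal cover. By Lemma \ref{lem:monodromy}, $H_{0,0}(\tau)=f_x(b(x)\tau)$ and the other $H_{\gamma,s}$ vanish. Thus all singular coefficients vanish, which proves (1).
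\end{proof}

\section{Holomorphic Extensions}\label{s:ext}

The first theorem of this section supplies estimates when a family is known to extend holomorphically. The second supplies an extension when its derivatives are known to be bounded.

\subsection{Extensions to a Prescribed Domain}

\begin{thm}\label{thm:cont}
Let $J\subseteq\RR$ be a nonempty open interval, let $V\supseteq J$ be a connected open subset of $\CC$, and let $f\in\cC(X\times J)$. Suppose that each $f_x$ extends holomorphically to $V$, and denote the extension by $f_x$ as well.
\begin{enumerate}
\item For each closed disc $\Delta\subseteq V$, the family $f$ is $\cC$-regular on $X\times\Delta$.
\item For each compact $K\subseteq V$ there is a $C$ such that $\max_K|f_x|\le C\int_J|f_x|$ for all $x\in X$.
\end{enumerate}
\end{thm}

The main step is a lemma of Hartogs type. Its exceptional set is not needed for Theorem \ref{thm:cont}; it will give the statement about almost every parameter in Theorem \ref{thm:param}. By the \DEF{radius} of a holomorphic germ at $0\in\CC$ we mean the radius of convergence of its Taylor series.

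\begin{lem}\label{lem:Hartogs}
For small $u\in\RR_+^q$, consider a finite sum
\[
g(u,z)=\sum_{\gamma,\ell}u^\gamma(\log u)^\ell F_{\gamma,\ell}(u,z),
\]
where $\gamma$ runs over a reduced set and each $F_{\gamma,\ell}$ is holomorphic near $\{0\}\times\Db_\rho$. Let $0<R'<R$, and let $S$ be the set of $u$ for which $g_u$ has radius less than $R$. If $S\cap(0,t)^q$ has measure $o(t^q)$ as $t\to0$, then each $F_{\gamma,\ell}$ extends holomorphically to a neighborhood of $\{0\}\times\Db_{R'}$.
\end{lem}

\begin{proof}
We may assume that $\rho=1<R$. Write $F_{\gamma,\ell}=\sum_jF_{\gamma,\ell,j}(u)z^j$. The coefficients are uniformly bounded on some polydisc $D_\epsilon^q$. For $s\in\CC^q$ with all $\RE s_l<\log\epsilon$, put $\ee^s=(\ee^{s_1},\dots,\ee^{s_q})$ and
\[
g_j(s)=\sum_{\gamma,\ell}\ee^{\gamma\cdot s}s^\ell F_{\gamma,\ell,j}(\ee^s),\qquad v(s)=\limsup_{j\to\infty}\frac1j\log|g_j(s)|.
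\]
The $g_j$ are locally bounded, uniformly in $j$, so $v\le0$. If $s$ is real and $\ee^s\notin S$, then $v(s)\le-\log R$. For $T\in\RR$, write $s-T$ for $(s_1-T,\dots,s_q-T)$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{T\to+\infty}v(\ii\sigma-T)\le-\log R\quad\text{for every }\sigma\in(\RR\setminus\{0\})^q.
\end{equation}

Take $\Lambda>\max_l|\sigma_l|$. Let $\mu$ be the product, over $l$, of the harmonic measures at $\ii\sigma_l$ of the half discs $\{\zeta:|\zeta|<\Lambda,\ \sigma_l\IM\zeta>0\}$. Apply the sub-mean inequality to $\log|g_j|$ in each variable, and then Fatou's lemma. For large $T$ this gives
\[
v(\ii\sigma-T)\le\int v(s-T)\dd\mu(s)\le-\log R\cdot\mu\{s\in[-\Lambda,\Lambda]^q:\ee^{s-T}\notin S\}.
\]
By the hypothesis on $S$, the Lebesgue measure of $\{s\in[-\Lambda,\Lambda]^q:\ee^{s-T}\in S\}$ tends to $0$ as $T\to+\infty$. The restriction of $\mu$ to this cube is absolutely continuous, so the right side tends to $-\log R\cdot\mu([-\Lambda,\Lambda]^q)$. This last measure tends to $1$ as $\Lambda\to\infty$, and \eqref{eq:claim} follows.

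Now fix $(\gamma,\ell)$. Abbreviate $F_j=F_{\gamma,\ell,j}$, and put $v^*=\limsup_jj^{-1}\log|F_j|\le0$. By Lemma \ref{lem:monodromy}, $F_j(\ee^s)$ is a linear combination of the numbers $g_j(s+2\pi\ii\nu)$, $\nu\in\mathcal N$, with coefficients that depend on $s$ but not on $j$. Hence
\[
v^*(\ee^s)\le\max_{\nu\in\mathcal N}v(s+2\pi\ii\nu).
\]
If $\sigma\in(0,2\pi)^q$, then \eqref{eq:claim} applies to every $\sigma+2\pi\nu$. By bounded convergence, we can therefore fix $T$ so large that
\[
\Bigl(\frac3{2\pi}\Bigr)^q\int_{(0,2\pi)^q}\bigl(v^*(\ee^{\ii\sigma-T})+\log R\bigr)^+\dd\sigma<\log\frac R{R'}.
\]
On the polydisc $P=\{u:\text{all }|u_l|\le\ee^{-T}/2\}$, the Poisson integral gives
\[
\frac1j\log|F_j(u)|+\log R\le\Bigl(\frac3{2\pi}\Bigr)^q\int_{(0,2\pi)^q}\Bigl(\frac1j\log|F_j(\ee^{\ii\sigma-T})|+\log R\Bigr)^+\dd\sigma.
\]
By Fatou's lemma again, $\limsup_j(\max_P|F_j|)^{1/j}<1/R'$. So $\sum_jF_j(u)z^j$ converges uniformly near $\{0\}\times\Db_{R'}$.
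\end{proof}

\begin{lem}\label{lem:disc}
Let $X\subseteq\RR^m$, let $g$ be a $\cC$-regular family on $(X\times Y)\times\Db_\rho$, and let $0<R'<R$. Let $E$ be the set of $x\in X$ such that $g_{x,y}$ has radius at least $R$ for all $y\in Y$.
\begin{enumerate}
\item If $E=X$, then $g$ extends to a $\cC$-regular family on $(X\times Y)\times\Db_{R'}$.
\item Almost every $x_0\in E$ has a neighborhood $U$ in $X$ such that $g_{x,y}$ has radius at least $R'$ for all $(x,y)\in U\times Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:normal} to $X\times Y$. It suffices to treat one chart $\varphi$, and the case $q=0$ is trivial. Let $\pi$ be the $X$-component of $\varphi$, and consider $u^0\in[0,1]^q$. For each $l$ with $u_l^0\ne0$, absorb the powers and logarithms of $u_l$ into the holomorphic factors in \eqref{eq:normal}. Then make the remaining set of exponents reduced, as before. Translate $u^0$ to the origin, reflecting the coordinates with $u^0_l=1$, so that the germ of the positive orthant lies in the cube.

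If $\pi^{-1}(E)$ has density one at $u^0$ relative to the cube, Lemma \ref{lem:Hartogs} now applies. It gives a box about $u^0$ such that $g$ extends to a $\cC$-regular family with disc $\Db_{R'}$ over the part of $(0,1)^q$ in this box. When $E=X$, this holds at every $u^0$, and (1) follows from the compactness of $[0,1]^q$.

For (2) we may assume that $X$ is bounded. Include the coordinates of $x$ among the rectilinearized functions, so that $\pi$ is analytic near $[0,1]^q$. The set $E$ is Lebesgue measurable, because $X\setminus E$ is a projection of a Borel set. By the theorems of Lebesgue and Sard, almost every $x_0\in E$ is a density point of $E$ and a regular value of $\pi$. At each $u^0\in\pi^{-1}(x_0)$ the map $\pi$ is then a submersion, so $\pi^{-1}(E)$ has density one at $u^0$. The resulting boxes cover $\pi^{-1}(x_0)\cap[0,1]^q$. By compactness they cover $\pi^{-1}(U)\cap[0,1]^q$ for some neighborhood $U$ of $x_0$.
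\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Call $p\in V$ good if $(x,t)\mapsto f_x(p+\epsilon t)$ belongs to $\cC(X\times(0,1))$ for all small $\epsilon>0$. The points of $J$ are good. If $p$ is good, Proposition \ref{prop:plus} shows that $f$ is $\cC$-regular on some disc centered at $p$. By Lemma \ref{lem:disc}(1), it is then $\cC$-regular on every closed disc $\Delta\subseteq V$ centered at $p$, and so all interior points of $\Delta$ are good. Thus the set of good points is open and closed in $V$. This proves (1).

By Lemma \ref{lem:Bernstein}, statement (2) holds for small closed discs centered on $J$. If it holds for one closed disc in $V$, then it holds for any other whose interior meets the first: apply the same lemma to a segment in their intersection. Since $V$ is connected and $K$ is compact, (2) follows.
\end{proof}

We shall also need a version for continuation to one side.

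\begin{cor}\label{cor:oneside}
Let $f\in\cC(X\times(0,1))$ and $V=\{z:0<\IM z<T\}$, where $T>1$. For each $x$, let $F_x$ be holomorphic on $V$. Suppose that, near all but finitely many points of $(0,1)$, the function $F_x$ extends holomorphically across $\RR$ and agrees with $f_x$ on $\RR$. Then there is a $C$ such that $|F_x(\ii)|\le C\int_0^1|f_x|$ for all $x\in X$.
\end{cor}

\begin{proof}
Formula \eqref{eq:prep} extends $f_x$ holomorphically to the open disc with diameter $(b(x)/3,b(x))$. Since $\kappa\le b\le1$, we may partition $X$ so that, on each piece, all these discs contain one open disc $\Delta$ with real center. The extension agrees with $F_x$ on the half disc $\Delta\cap V$. Apply Theorem \ref{thm:cont} to the interval $\Delta\cap\RR$ and the domain $V\cup\Delta$.
\end{proof}

\subsection{Extensions from Bounded Derivatives}

In the next theorem, nothing is assumed about how the bounds depend on the order of differentiation.

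\begin{thm}\label{thm:bounded}
Let $f=\sum_kg_k\ee^{\ii\phi_k}$ be a finite sum, where $g_k\in\cC(X\times[0,1))$ and $\phi_k\in\cS(X\times[0,1))$ are analytic at $t=0$ for each fixed $x$. Suppose that
\[
\sup_{x\in X}|f_x^{(j)}(0)|<\infty\quad\text{for every }j\in\NN.
\]
Then there is an $r>0$ such that the Taylor series of the functions $f_x$ at $0$ define a $\Ci$-regular family on $X\times\Db_r$.
\end{thm}

The proof uses a noncompensation lemma in several variables.

\begin{lem}\label{lem:noncomp}
Consider a finite sum $A(u)=\sum_{k,\gamma,\ell}\ee^{\ii\phi_k(u)}u^\gamma(\log u)^\ell A_{k,\gamma,\ell}(u)$, where the phases are separated, $\gamma$ runs over a reduced set, and the $A_{k,\gamma,\ell}$ are holomorphic near $0$. Suppose that $A$ is bounded for small $u\in\RR_+^q$. Then $\RE\gamma+\alpha\ge0$ whenever $u^\alpha$ occurs in the Taylor series of $A_{k,\gamma,\ell}$.
\end{lem}

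\begin{proof}
Expand $A=\sum c_{k,p,\ell}\ee^{\ii\phi_k}u^p(\log u)^\ell$ with $p=\gamma+\alpha$, and keep only the nonzero terms. No two terms combine, because the set of exponents $\gamma$ is reduced. Suppose that some $\RE p$ has a negative coordinate. Then there is a vector $\omega$ of positive integers for which the least value $\mu$ of $\omega\cdot\RE p$ is negative. Only finitely many terms have $\omega\cdot\RE p\le\mu+1$.

Let $P_k(u)$ be the sum of the terms $c_{k,p,\ell}u^p(\log u)^\ell$ with $\omega\cdot\RE p=\mu$. Power-log monomials are linearly independent, so we may choose $v\in\RR_+^q$ with $P_k(v)\ne0$ for some $k$. On the curve $u_l=v_lt^{\omega_l}$, each $P_k$ is $t^\mu$ times a linear combination of functions $t^{\ii\sigma}(\log t)^j$ with $\sigma\in\RR$. These combinations are not all zero, as one sees at $t=1$. Let $j_0$ be the highest power of $\log t$ that occurs in them.

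On the same curve, each $\phi_k-\phi_1$ is meromorphic at $t=0$. It therefore equals $Q_k(1/t)+\text{constant}+O(t)$, where $Q_k$ is a real polynomial without constant term. The $Q_k$ are distinct because the phases are separated. Hence
\[
|A(u(t))|=t^\mu|\log t|^{j_0}\,|E(t)+o(1)|\quad\text{as }t\to0^+,
\]
with $E$ as in Lemma \ref{lem:noncomp1}. That lemma shows that $A$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We first find a regular family on a variable scale. Choose a subanalytic $b_0:X\to(0,1]$ such that, for $0\le t<b_0(x)$, all $g_k$ and $\phi_k$ are analytic in $t$ and $|\phi_k(x,t)-\phi_k(x,0)|\le1$. On this set,
\[
\tilde g_k(x,t)=g_k(x,t)\ee^{\ii(\phi_k(x,t)-\phi_k(x,0))}
\]
is a $\cC$-function. Apply Proposition \ref{prop:plus} to $\tilde g_k(x,\rho t)$, with parameters $x\in X$ and $0<\rho<b_0(x)$. This gives constants $\kappa_k$ and functions $h_k(x,\rho)$ which, for each $x$, vanish for all small $\rho$. Choose a positive subanalytic $\rho(x)$ such that all $h_k(x,\cdot)$ are analytic on $(0,2\rho(x))$. Then $h_k(x,\rho(x))=0$. With $b(x)=\rho(x)\min_k\kappa_k$, it follows that
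\[
g(x,z)=f(x,b(x)z)=\sum_k\ee^{\ii\phi_k(x,0)}\tilde g_k(x,b(x)z)
\]
extends to a $\Ci$-regular family on $X\times\Db_1$.

We now remove the scale. Work in one chart from Lemma \ref{lem:normal} in which $b=u^\beta U(u)$, with $\beta\in\NN^q$ and $U$ a unit. Choose $\nu\in\NN^q$ with $\nu\ge\RE\gamma$ for all $\gamma$ in \eqref{eq:normal}. Let $F=\sum_jF_j(u)z^j$ be any one of the functions $F_{k,\gamma,\ell}$. By hypothesis, $u^{-j\beta}$ times the coefficient of $z^j$ in \eqref{eq:normal} is bounded. So Lemma \ref{lem:noncomp} shows that
\[
B_j(u)=u^{\nu-j\beta}F_j(u)
\]
is holomorphic near $0$.

Let $P\subseteq\CC$ be a closed rectangle containing $[0,1]$ in its interior, so thin that $F$ is holomorphic near $P^q\times\Db_1$. By the identity theorem, the vanishing of derivatives of $F_j$ on a coordinate hyperplane near $0$ propagates along that hyperplane. Hence $B_j$ is holomorphic near $P^q$. On $(\partial P)^q$ the $F_j$ are uniformly bounded, and each $|u_l|$ is at least some $\epsilon>0$. The maximum principle gives $|B_j|\le C\epsilon^{-j|\beta|}$ on $P^q$. Therefore
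\[
u^\nu F(u,z/b)=\sum_jB_j(u)U(u)^{-j}z^j
\]
is holomorphic near $[0,1]^q\times\Db_r$ for some $r>0$. Substituting this into \eqref{eq:normal} exhibits $g(x,z/b(x))$ as a $\Ci$-regular family with disc $\Db_r$.
\end{proof}

\section{Decay of Fourier Transforms}\label{s:decay}

We first treat families of oscillatory integrals, then a single power-constructible function, and then the category $\Ci$. The last subsection contains the examples. Contours will always be moved by the following standard device.

\begin{rem}\label{rem:shift}
Let $\Phi$ be holomorphic on an open strip, with bounded $L^1$ norms on the lines parallel to its sides. Then the integral of $\Phi$ over such a line does not depend on the line. Indeed, by Fubini's theorem, the integrals of $|\Phi|$ over transversal segments tend to $0$ along a sequence going to either end of the strip, so Cauchy's theorem applies.
\end{rem}

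\subsection{Oscillatory Integrals with Parameters}

Let $X\subseteq\RR^m$, and let $f\in\cC(X\times\RR^n)$ with every $f_x$ integrable. Let $\phi:W\times\RR^n\to\CC$ be subanalytic with $\RE\phi\ge0$. For $\lambda>0$ define
\[
I(x,w,\lambda)=\int_{\RR^n}f(x,y)\ee^{-\lambda\phi(w,y)}\dd y,
\]
and put
\[
\delta(x)=\sup\{a\ge0:\text{for each $w\in W$, $I(x,w,\lambda)=O(\ee^{-a\lambda})$ as $\lambda\to+\infty$}\}.
\]
This definition requires no uniformity in $w$. If $W$ is a subset of the unit sphere and $\phi(w,y)=\ii w\cdot y$, then
\begin{equation}\label{eq:FT}
\widehat{f_x}(\xi)=I(x,\xi/|\xi|,2\pi|\xi|).
\end{equation}
In the next theorem, the constants $C$ are independent of $x$, $w$, and $\lambda$.

\begin{thm}\label{thm:param}\hfill
\begin{enumerate}
\item If $a\in\cS(X)$ satisfies $0\le a\le\delta$, and $0<\theta<1$, then
\[
|I(x,w,\lambda)|\le C\|f_x\|_1\ee^{-\theta a(x)\lambda}.
\]
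\item If $x\in X$ and $\sup_w|I(x,w,\lambda)|=O(\lambda^{-N})$ for every $N$, then $\delta(x)>0$.
\item There are $\kappa>0$, functions $0=a_0<a_1<\dots<a_k=+\infty$ with $a_1,\dots,a_{k-1}\in\cS(X)$, and zero sets $X=Z_0\supseteq\dots\supseteq Z_{k+1}=\emptyset$, such that for $x\in Z_j\setminus Z_{j+1}$,
\[
\kappa a_j(x)\le\delta(x)\le a_j(x)\quad\text{and}\quad|I(x,w,\lambda)|\le C\|f_x\|_1\ee^{-\kappa a_j(x)\lambda}.
\]
\item The function $\delta$ is lower semicontinuous at Lebesgue almost every $x_0\in X$. At such a point, if $0<a<\delta(x_0)$, then $|I(x,w,\lambda)|\le C\|f_x\|_1\ee^{-a\lambda}$ for all $x$ near $x_0$.
\end{enumerate}
\end{thm}

As in the classical study of asymptotic integrals (compare Malgrange \cite{Mal}), we remove the oscillation by a Laplace transform. For $\RE z>0$, let
\begin{equation}\label{eq:G}
G_{x,w}(z)=\int_0^\infty\lambda I(x,w,\lambda)\ee^{-\lambda z}\dd\lambda=\int_{\RR^n}\frac{f(x,y)\dd y}{(z+\phi(w,y))^2}.
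\end{equation}
The first integral extends $G_{x,w}$ holomorphically to $\RE z>-\delta(x)$. The second shows, by Theorem \ref{thm:int}, that $G$ is a $\cC$-function of $(x,w,z)$ for $\RE z>0$. It also gives
\begin{equation}\label{eq:GL1}
\int_\RR|G_{x,w}(\sigma+\ii\tau)|\dd\tau\le\pi\|f_x\|_1/\sigma\quad\text{for }\sigma>0.
\end{equation}
Continuations of $G_{x,w}$ to discs centered in $\RE z\ge0$ are automatically compatible. This is because a nonempty intersection of two such open discs is convex and meets $\RE z>0$.

\begin{lem}\label{lem:inversion}
Fix $x$ and $w$, and let $r,A>0$ and $0<\theta<1$. Suppose that $G_{x,w}$ extends holomorphically to $\RE z>-\theta r$, and that
\[
|G_{x,w}(\sigma+\ii\tau)|\le A\int_{\theta/2}^{\theta}|G_{x,w}(rs+\ii\tau)|\dd s\quad\text{for $|\sigma|<\theta r$ and $\tau\in\RR$.}
\]
Then $|I(x,w,\lambda)|\le\max(A,\ee)\|f_x\|_1\ee^{-\theta r\lambda}$ for all $\lambda>0$.
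\end{lem}

\begin{proof}
By \eqref{eq:GL1}, the $L^1$ norm of $G_{x,w}$ on each line $\RE z=\sigma$ with $|\sigma|<\theta r$ is at most $\pi A\|f_x\|_1/r$. The inversion formula
\[
\lambda I(x,w,\lambda)=\frac1{2\pi}\int_\RR G_{x,w}(\sigma+\ii\tau)\ee^{\lambda(\sigma+\ii\tau)}\dd\tau
\]
holds for $\sigma>0$, and hence for $|\sigma|<\theta r$ by Remark \ref{rem:shift}. Letting $\sigma\to-\theta r$ gives $|I|\le A\|f_x\|_1\ee^{-\theta r\lambda}/(2r\lambda)$. This suffices when $r\lambda\ge1$. When $r\lambda<1$, use $|I|\le\|f_x\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
For (1) we may assume that $a>0$. The $\cC$-family $s\mapsto G_{x,w}(a(x)s+\ii\tau)$ on $(0,1)$, with parameters $(x,w,\tau)$, extends holomorphically to $D_1$. Apply Theorem \ref{thm:cont} with $J=(\theta/2,\theta)$ and $K=\Db_\theta$. This gives the hypothesis of Lemma \ref{lem:inversion} with $r=a(x)$ and a uniform constant $A$, and (1) follows. The argument used only that $G_{x,w}$ extends to $\RE z>-a(x)$. Applying it to a single $x$, we see that for $r>0$,
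\begin{equation}\label{eq:abscissa}
\delta(x)\ge r\iff\text{every $G_{x,w}$ extends holomorphically to $\RE z>-r$.}
\end{equation}

Under the hypothesis of (2), the first integral in \eqref{eq:G} shows that each derivative of $G_{x,w}$ is bounded on $\RE z>0$, uniformly in $w$. Apply Theorem \ref{thm:bounded} to $t\mapsto G_{x,w}(z+t)$, with parameters $(w,z)$. It gives an $r>0$ such that the Taylor series of every $G_{x,w}$, at every point of the right half plane, converges on a disc of radius $r$. By \eqref{eq:abscissa}, $\delta(x)\ge r$.

For (3), apply Proposition \ref{prop:plus} to the family
\[
g_{x,w,\tau,r}(s)=G_{x,w}(rs+\ii\tau),\qquad(x,w,\tau,r)\in X\times W\times\RR\times\RR_+,
\]
to obtain $\kappa$, $h$, and $g^+$. By Lemma \ref{lem:zero}, there is an $H\in\cC(X\times\RR_+)$ that vanishes at $(x,r)$ exactly when $h(x,w,\tau,r)=0$ for all $w$ and $\tau$. If $r\le\delta(x)$, then $H(x,r)=0$. Conversely, suppose that $H(x,r)=0$. Then $g^+$ continues each $G_{x,w}$ to all the discs $\ii\tau+D_{\kappa r}$. Lemma \ref{lem:Bernstein} for $g^+$, followed by Lemma \ref{lem:inversion} with $\theta=\kappa$, gives
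\begin{equation}\label{eq:kappa}
|I(x,w,\lambda)|\le C\|f_x\|_1\ee^{-\kappa r\lambda},
\end{equation}
where $C$ is independent of $r$ as well.

Choose $0=a_0<\dots<a_k=+\infty$ so that $H_x$ is analytic on each interval $(a_{j-1}(x),a_j(x))$. For $j\le k$, let $Z_j$ be the set of $x$ for which $H_x$ vanishes on the first $j$ of these intervals. It is a zero set by Lemma \ref{lem:zero}. Let $x\in Z_j\setminus Z_{j+1}$. If $\delta(x)>a_j(x)$, then $H_x$ would vanish on an open part of the next interval, and so on all of it. Thus $\delta(x)\le a_j(x)$. The stated bound on $I$ is trivial for $j=0$, and otherwise it follows by letting $r$ increase to $a_j(x)$ in \eqref{eq:kappa}. It implies that $\delta(x)\ge\kappa a_j(x)$.

For (4), fix rational numbers $r>0$ and $\theta\in(0,1)$. If $\delta(x_0)\ge r$, then $H(x_0,r)=0$ and every $g^+_{x_0,w,\tau,r}$ has radius at least $1$. Almost every zero of $H(\cdot,r)$ is interior to its set of zeros, since the zeros of a nonzero analytic function on a connected open set form a null set. We combine this with Lemma \ref{lem:disc}(2) for $g^+$, taking $Y=W\times\RR$. For almost every $x_0$ with $\delta(x_0)\ge r$, and all $x$ near $x_0$, we find that $H(x,r)=0$ and that every $g^+_{x,w,\tau,r}$ has radius at least $\theta$. By \eqref{eq:abscissa}, $\delta(x)\ge\theta r$ for these $x$. There are only countably many pairs $(r,\theta)$, so $\delta$ is lower semicontinuous almost everywhere. The final estimate follows from (1) on a small ball about $x_0$.
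\end{proof}

\subsection{Cones and Tubes}

\begin{defn}\label{def:extends}
Let $\Omega\subseteq\RR^n$ be open and convex, with $0\in\overline\Omega$. A locally integrable function $f$ \DEF{extends holomorphically to $T_\Omega$} if there is a holomorphic function $F$ on $T_\Omega$ such that, for each $\eta\in\Omega$, we have $F(\cdot+\ii s\eta)\to f$ in $L^1_{\mathrm{loc}}(\RR^n)$ as $s\to0^+$.
\end{defn}

When $0\in\Omega$, this simply says that $F=f$ almost everywhere on $\RR^n$. No condition is placed on $F$ at infinity. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $f\in\cC(\RR^n)\cap L^1(\RR^n)$.
\begin{enumerate}
\item If $\widehat f$ decays rapidly on a subanalytic cone $\Sigma\subseteq\RR^n$, then it decays exponentially on $\Sigma$.
\item For every open convex $\Omega$ with $0\in\overline\Omega$, the following are equivalent.
\begin{enumerate}
\item $f$ extends holomorphically to $T_\Omega$.
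\item For each $\eta\in\Omega$ there is a $C$ such that $|\widehat f(\xi)|\le C\ee^{2\pi\eta\cdot\xi}$ on $\RR^n$.
\item For each $\eta\in\Omega$ and each $\xi\in\RR^n$, we have $\widehat f(\lambda\xi)=O(\ee^{2\pi\lambda\eta\cdot\xi})$ as $\lambda\to+\infty$.
\end{enumerate}
\item We have $\dF(f)=\dH(f)$, and this number is positive if and only if $\widehat f$ decays rapidly on $\RR^n$.
\end{enumerate}
\end{thm}

The growth condition that is absent from (a) is supplied by the next lemma.

\begin{lem}\label{lem:domination}
Let $f\in\cC(\RR^n)$ be locally integrable, and let $F$ be a holomorphic extension of $f$ to $T_\Omega$. For each nonzero $\eta\in\Omega$ there are a constant $C$ and a set $Y\subseteq\RR^n$ of full measure such that
\[
|F(y+\ii s\eta)|\le C\int_0^1|f(y+ts\eta)|\dd t\quad\text{for all $y\in Y$ and $0<s\le1$.}
\]
\end{lem}

\begin{proof}
Let $U$ be a dense open subanalytic set on which $f$ is analytic. Take $y_0\in U$, and let $\tilde f$ be the holomorphic extension of $f$ to a complex ball about $y_0$. For a test function $\chi$ supported near $y_0$, the function
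\[
z\longmapsto\int\chi(y)\,(F-\tilde f)(y+z\eta)\dd y
\]
is holomorphic on a small upper half disc, and it tends to $0$ uniformly as $\IM z\to0$. It vanishes by the reflection principle. Hence $F(y+z\eta)=\tilde f(y+z\eta)$ for all $y$ near $y_0$ and all small $z$ with $\IM z>0$.

Let $Y$ be the set of $y$ such that $y+t\eta\in U$ for all but finitely many $t\in(0,1)$. This set is subanalytic, and it has full measure by Fubini's theorem. Choose $T>1$ with $T\eta\in\Omega$. By convexity, $t\eta\in\Omega$ for $0<t\le T$. Now apply Corollary \ref{cor:oneside} to the functions $f(y+ts\eta)$ and $F(y+zs\eta)$, with parameters $(y,s)\in Y\times(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), let $X$ be a point and let $W$ be the set of unit vectors in $\Sigma$. In view of \eqref{eq:FT}, Theorem \ref{thm:param}(2) gives $\delta>0$, and Theorem \ref{thm:param}(1) then gives a uniform exponential bound.

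Assume (a), and fix a nonzero $\eta\in\Omega$. Put $F_s=F(\cdot+\ii s\eta)$ for $0<s<1$. Lemma \ref{lem:domination} gives
\[
\|F_s\|_1\le C\|f\|_1\quad\text{and}\quad\int_{|y|>R}|F_s|\le C\int_{|y|>R-|\eta|}|f|.
\]
So $F_s\to f$ in $L^1(\RR^n)$ as $s\to0$. The same lemma bounds the $L^1$ norms of $F_s$, uniformly in $s$, on almost every line parallel to $\eta$. Apply Remark \ref{rem:shift} on these lines and integrate over the set of lines. This shows that $\ee^{2\pi s\eta\cdot\xi}\widehat{F_s}(\xi)$ is independent of $s$, and so it equals $\widehat f(\xi)$. Letting $s\to1$ gives $|\widehat f(\xi)|\le C\|f\|_1\ee^{2\pi\eta\cdot\xi}$. This proves (b), the case $\eta=0$ being trivial.

Assume (b). Apply it at the vertices of small cubes in $\Omega$. We see that $\ee^{-2\pi\eta\cdot\xi}\widehat f(\xi)$ decays exponentially, locally uniformly in $\eta\in\Omega$. Hence $F(z)=\int\widehat f(\xi)\ee^{2\pi\ii z\cdot\xi}\dd\xi$ is holomorphic on $T_\Omega$. For $\eta\in\Omega$ and $0<s\le1$, write
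\[
\ee^{-2\pi s\eta\cdot\xi}=\ee^{-2\pi s|\eta\cdot\xi|}+m_s(\xi).
\]
The first term contributes to $F(y+\ii s\eta)$ the average $\pi^{-1}\int f(y+st\eta)(1+t^2)^{-1}\dd t$, which tends to $f$ in $L^1$ as $s\to0$. The contribution of the second tends to $0$ uniformly, because $m_s\to0$ pointwise and $0\le m_s\le\ee^{-2\pi\eta\cdot\xi}$. This proves (a).

Clearly (b) implies (c). Assume (c), let $\eta\in\Omega$, and choose $\theta\in(0,1)$ with $\eta/\theta\in\Omega$. Let $W=\{w:\eta\cdot w=-1\}$ and $\phi(w,y)=\ii w\cdot y$, so that $I(w,\lambda)=\widehat f(\lambda w/2\pi)$. Condition (c) for $\eta/\theta$ gives $\delta\ge1/\theta$. By Theorem \ref{thm:param}(1), $|I(w,\lambda)|\le C\ee^{-\lambda}$ uniformly on $W$. This is the bound in (b) for $\eta\cdot\xi<0$, and for $\eta\cdot\xi\ge0$ that bound is trivial.

Finally, let $\Omega$ be the open ball of radius $r$ about $0$. Every smaller closed ball lies in the convex hull of finitely many points of $\Omega$, so (b) says that $\dF(f)\ge r$. Thus (3) follows from (1) and (2).
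\end{proof}

When $W$ is the whole unit sphere in \eqref{eq:FT}, Theorem \ref{thm:param}(1) for a single $x$ shows that $\delta(x)=\dF(f_x)=\dH(f_x)$. So Theorem \ref{thm:param} contains statement \ref{i:param} of the Introduction.

Complex phases give a local counterpart of Theorem \ref{thm:main}(1). The corresponding statement for regular holonomic distributions is a theorem of Andronikof \cite{And}. For the holonomicity of distributions built from constructible functions, see Aizenbud, Cluckers, Raibaut, and Servi \cite{ACRS}.

\begin{cor}\label{cor:WF}
The smooth and analytic wave front sets of a locally integrable function $f\in\cC(\RR^n)$ are equal.
\end{cor}

\begin{proof}
Multiplying by the characteristic function of a large ball, we may assume that $f$ has compact support. We use the FBI characterization \cite[Chapter I]{Del}. A point $(p_0,\xi_0)$ with $\xi_0\ne0$ lies outside the smooth wave front set exactly when
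\[
\int f(y)\ee^{-\lambda(\ii\xi\cdot y+|y-p|^2/2)}\dd y
\]
decays rapidly as $\lambda\to+\infty$, uniformly for $(p,\xi)$ in some ball $W$ about $(p_0,\xi_0)$. The same holds for the analytic wave front set with exponential decay. The two conditions are equivalent by Theorem \ref{thm:param}(1) and (2).
\end{proof}

\subsection{Functions with Oscillating Factors}

In $\Ci$, analyticity does not imply rapid decay even when $n=1$, as \cite[Example 4.21]{CMS} shows. Boundedness of the derivatives is the right substitute in every dimension.

\begin{thm}\label{thm:osc}
For $f\in\Ci(\RR^n)\cap L^1(\RR^n)$, the following are equivalent.
\begin{enumerate}
\item $\widehat f$ decays exponentially on $\RR^n$.
\item $\widehat f$ decays rapidly on $\RR^n$.
\item $f$ agrees almost everywhere with a smooth function whose derivatives of all orders $j\ge0$ are bounded.
\end{enumerate}
If these conditions hold and $n=1$, then $\dF(f)=\dH(f)$.
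\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Fourier inversion. Assume (3), and let $\tilde f$ be the smooth representative. Write $f=\sum_kg_k\ee^{\ii\phi_k}$, and let $U$ be a dense open subanalytic set on which all $g_k$ and $\phi_k$ are analytic. Then $f=\tilde f$ on $U$. Fix a coordinate vector $e$. Theorem \ref{thm:bounded}, applied to $f(y+te)$ with $y\in U$, gives a $\Ci$-regular family $g$ on $U\times\Db_r$.

Almost every line $y+\RR e$ lies in $U$ except for finitely many points, and $u(t)=\tilde f(y+te)$ is integrable on it. Away from the exceptional points, $u$ is analytic and its Taylor series have radius at least $r$. So $u$ continues analytically through an exceptional point from each side. The two continuations agree because $u$ is smooth. Thus $u$ extends holomorphically to $|\IM z|<r$, with $u(t+z)=g(y+te,z)$ for nonexceptional $t$. Lemma \ref{lem:Bernstein} gives
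\[
|u(t+\ii\sigma)|\le C\int_0^r|u(t+s)|\dd s\quad\text{for }|\sigma|<r,
\]
with $C$ independent of the line. By Remark \ref{rem:shift}, $|\widehat u(\tau)|\le Cr\|u\|_1\ee^{-2\pi r|\tau|}$. Integrating over the set of lines gives $|\widehat f(\xi)|\le Cr\|f\|_1\ee^{-2\pi r|e\cdot\xi|}$. Since $e$ was any coordinate vector, (1) follows.

Now let $n=1$. By Puiseux's theorem, for large $t$ we have
\[
f(t)=\sum_k\ee^{\ii Q_k(t^{1/d})}h_k(t).
\]
Here the $Q_k$ are distinct real polynomials without constant term, and each $h_k$ is a nonzero finite sum of terms $t^\gamma(\log t)^\ell A(t^{-1/d})$ with $A$ holomorphic at $0$. If $\deg Q_k>d$, each differentiation raises the largest real part of an exponent of $t$ in the $k$th amplitude by $(\deg Q_k)/d-1$. By Lemma \ref{lem:noncomp} with $u=t^{-1/d}$, this contradicts (3). So all $\deg Q_k\le d$, and the exponentials are bounded on horizontal half strips. Integrability forces all exponents of $t$ in the $h_k$ to have real part less than $-1$ \cite[Lemma 2.1(4)]{CMS}. The same holds at $-\infty$. Hence, for some $\epsilon>0$, the extension of $f$ is $O(|z|^{-1-\epsilon})$ at infinity in each strip $|\IM z|\le a$ with $a<\dH(f)$. Remark \ref{rem:shift} gives $\dF(f)\ge\dH(f)$, and the reverse inequality always holds.
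\end{proof}

\subsection{Examples and Remarks}

The first example shows that analyticity cannot be added to the equivalent conditions when $n\ge2$. It also shows that uniformity in the direction is needed in the hypothesis of Theorem \ref{thm:main}(1).

\begin{exam}\label{ex:parabola}
The function $f(y)=(1+y_1^2)^{-1}\bigl(1+(y_2-y_1^2)^2\bigr)^{-1}$ is analytic and integrable on $\RR^2$. We have $|\widehat f(\xi)|\le\pi^2\ee^{-2\pi|\xi_2|}$ and $\widehat f(\xi_1,0)=\pi^2\ee^{-2\pi|\xi_1|}$, so $\widehat f$ decays exponentially on every ray. But the poles $(\sqrt{t+\ii},t)$ approach $\RR^2$ as $t\to+\infty$. Thus $\dH(f)=0$, and $\widehat f$ does not decay rapidly on $\RR^2$ by Theorem \ref{thm:main}(3).
\end{exam}

The second example shows that the optimal rate in a subanalytic family can be discontinuous everywhere.

\begin{exam}\label{ex:Dirichlet}
Fix $\epsilon\in(0,1)$, put $\zeta(y)=(1-\epsilon^2)/(1+y^2)$, and define
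\[
f(x,y)=\zeta(y)+\sum_{j\ge1}\sin(\pi j!\,x)\,\zeta(y)^{(j+1)!}\quad\text{on }[0,1]\times\RR.
\]
Then $f$ is subanalytic and analytic, each $f_x$ is integrable, and
\[
\dF(f_x)=\dH(f_x)=\begin{cases}1,&\text{if $x$ is rational,}\\ \epsilon,&\text{if $x$ is irrational.}\end{cases}
\]
\end{exam}

\begin{proof}
The series is holomorphic in $(x,\zeta)\in\CC\times D_1$ and is divisible by $\zeta$. Since $0<\zeta(y)\le1-\epsilon^2$ on $\RR$, this gives the first assertions. For rational $x$, the function $f_x$ is a nonconstant polynomial in $\zeta$, so its only singularities are poles at $\pm\ii$.

Let $x$ be irrational, and let $d_j>0$ be the distance from $j!\,x$ to $\ZZ$. Whenever $d_j<1/(2j+2)$, we have $d_{j+1}=(j+1)d_j$. This cannot happen for all large $j$, so $d_j\ge1/(2j+2)$ infinitely often. The series in $\zeta$ therefore has radius $1$, and it is singular at $\zeta=1$ by Hadamard's gap theorem. Now $|\zeta(y)|<1$ for $|\IM y|<\epsilon$, while $\zeta(\pm\ii\epsilon)=1$ and $\zeta'(\pm\ii\epsilon)\ne0$. Hence $\dH(f_x)=\epsilon$.
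\end{proof}

In this example a uniform bound at the rational parameters of an interval passes, by continuity, to the irrational ones. So the constant $\kappa$ in Theorem \ref{thm:param}(3) is at most $\epsilon$, and the conclusion of Theorem \ref{thm:param}(4) fails at every rational $x_0$.

The third example shows that the formula for the rate does not extend to $\Ci$ in higher dimensions, even when the decay is exponential.

\begin{exam}\label{ex:Legendre}
For $j\ge2$, let $n_j=2^j$ and $k_j=j2^j$. Let $q_j=P_{n_j+2}-P_{n_j}$, where the $P_l$ are the Legendre polynomials. Define
\[
f(x,y)=\sum_{j\ge2}\frac{s_j(x)}{(y+5\ii)^{k_j}},\qquad\text{where }s_j(x)=\int_{-1}^1q_j(t)\ee^{\ii xt}\dd t.
\]
Then $f\in\Ci(\RR^2)\cap L^1(\RR^2)$, and $\dF(f)=4$ whereas $\dH(f)\ge9/2$.
\end{exam}

\begin{proof}
Write $n=n_j$, $k=k_j$, and $\zeta=1/(y+5\ii)$. Note that $n^n=2^k$ and $n/k\to0$. On $[-1,1]$, the polynomials $q_j$ are mutually orthogonal, are bounded by $2$, vanish at $\pm1$, and satisfy $\|q_j\|_2^2\ge2/(2n+1)$. Since $q_j$ is orthogonal to all polynomials of degree less than $n$,
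\[
|s_j(x)|\le4\ee^{|x|}|x|^n/n!\le4\ee^{|x|}(\ee|x|)^n2^{-k}\quad\text{for }x\in\CC.
\]
The series thus converges locally uniformly for $(x,\zeta)\in\CC\times D_2$. This gives $\dH(f)\ge9/2$, and it shows that $f$ is subanalytic on $[-2,2]\times\RR$.

Repeated integration by parts gives $s_j(x)=\ee^{\ii x}A_j^+(1/x)+\ee^{-\ii x}A_j^-(1/x)$. The $A_j^\pm(v)$ are polynomials divisible by $v^2$, whose coefficients have the moduli $|q_j^{(l)}(\pm1)|$. By Markov's inequality,
\[
|A_j^\pm(v)|\le2(n+3)(n+2)^{2n+4}=4^{k(1+o(1))}\quad\text{for }|v|\le1.
\]
So the series $\sum_jA_j^\pm(v)\zeta^{k_j}$ are holomorphic on $D_1\times D_{1/4}$. As $|\zeta|\le1/5$ for real $y$, it follows that $f\in\Ci(\RR^2)$. These bounds also show that the sum of the moduli of the terms of $f$ is $O((1+x^2)^{-1}(1+y^2)^{-1})$.

We may therefore take the Fourier transform term by term. With $t=2\pi\xi_1$ and $\lambda=2\pi\xi_2$, we get
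\[
\widehat f(\xi)=4\pi^2\ee^{-5\lambda}\sum_{j\ge2}q_j(t)\frac{\lambda^{k_j-1}}{(k_j-1)!}\quad\text{for $|t|\le1$ and $\lambda>0$,}
\]
and $\widehat f(\xi)=0$ elsewhere. Thus $|\widehat f(\xi)|\le8\pi^2\ee^{-4\lambda}$. At $\lambda=k_j-1$, orthogonality and Stirling's formula show that the $L^2$ norm of $\widehat f$ in $t$ is at least $\|q_j\|_2\,\ee^{-5\lambda}\lambda^\lambda/\lambda!=\ee^{-(4+o(1))\lambda}$. Hence $\dF(f)=4$.
\end{proof}

Multiplying by factors $(25+y_l^2)^{-1}$ in further variables gives such an example in every dimension at least $2$.

\begin{rems}\hfill
\begin{enumerate}
\item The value $\theta=1$ is not allowed in Theorem \ref{thm:param}(1), since the transform of $(1+y^2)^{-2}$ is $\frac\pi2(1+2\pi|\xi|)\ee^{-2\pi|\xi|}$.
\item Boundary values are needed in Definition \ref{def:extends} even for $n=1$. The subanalytic function $(y+\ii0)^{1/2}(y+\ii)^{-2}$ is not smooth, yet its transform vanishes for $\xi<0$. In \cite{CMS} the one-sided widths of a nonanalytic function are set equal to $0$. With that convention, the equality of one-sided rates and widths should be read for analytic $f$. Theorem \ref{thm:main}(2), with $\Omega=(0,a)$ or $(-a,0)$, covers all $f$.
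\item Theorem \ref{thm:osc} cannot be extended to the remaining category considered in \cite{CMS}, the one stable under Fourier transforms. That category contains nonzero smooth functions of compact support \cite{ACRS}, whose transforms decay rapidly but not exponentially.
\end{enumerate}
\end{rems}

\begin{thebibliography}{99}

\bibitem{ACRS} A. Aizenbud, R. Cluckers, M. Raibaut, and T. Servi, \emph{Analytic holonomicity of real $\cC^{\exp}$-class distributions}, arXiv:2403.20167.

\bibitem{And} E. Andronikof, \emph{On the $C^\infty$-singularities of regular holonomic distributions}, Ann. Inst. Fourier 42 (1992), 695--705.

\bibitem{Bie} E. Bierstone, \emph{Control of radii of convergence and extension of subanalytic functions}, Proc. Amer. Math. Soc. 132 (2004), 997--1003.

\bibitem{CCRS} R. Cluckers, G. Comte, J.-P. Rolin, and T. Servi, \emph{Mellin transforms of power-constructible functions}, Adv. Math. 459 (2024); arXiv:2304.04538.

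\bibitem{CM12} R. Cluckers and D. J. Miller, \emph{Loci of integrability, zero loci, and stability under integration for constructible functions on Euclidean space with Lebesgue measure}, Int. Math. Res. Not. (2012), 3182--3191.

\bibitem{CM16} R. Cluckers and D. J. Miller, \emph{Bounding the decay of oscillatory integrals with a constructible amplitude function and a globally subanalytic phase function}, J. Fourier Anal. Appl. 22 (2016), 215--236.

\bibitem{CPW} R. Cluckers, J. Pila, and A. Wilkie, \emph{Uniform parameterization of subanalytic sets and Diophantine applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1--42.

\bibitem{CMS} G. Comte, D. J. Miller, and T. Servi, \emph{Decay of Fourier transforms and analytic continuation of power-constructible functions}, arXiv:2507.06142.

\bibitem{Del} J.-M. Delort, \emph{F.B.I. Transformation: Second Microlocalization and Semilinear Caustics}, Lecture Notes in Math. 1522, Springer, 1992.

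\bibitem{FY} J.-P. Fran\c coise and Y. Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. 146 (1997), 185--205.

\bibitem{GR} R. C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem{Kai} T. Kaiser, \emph{Global complexification of real analytic globally subanalytic functions}, Israel J. Math. 213 (2016), 139--173.

\bibitem{LR} J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier 47 (1997), 859--884.

\bibitem{Mal} B. Malgrange, \emph{Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974), 405--430.

\bibitem{Par} A. Parusi\'nski, \emph{Subanalytic functions}, Trans. Amer. Math. Soc. 344 (1994), 583--595.

\bibitem{RY} N. Roytwarf and Y. Yomdin, \emph{Bernstein classes}, Ann. Inst. Fourier 47 (1997), 825--858.

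\bibitem{Sic} J. Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\CC^n$}, Ann. Polon. Math. 22 (1969), 145--171.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
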